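\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Critical exponents of Hermitian matrix chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a chain of $n$ coupled Hermitian random matrices with an external source at one end, and ask how the limiting eigenvalue density of the first matrix can vanish. Formal solutions of such models produce an exponent $q/p$ for every $(p,q)$ minimal model.

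We prove that positivity leaves few of them, however long the chain is. For real analytic potentials, an exponent larger than $1$ at an endpoint of the support must be $q/p$ with $q\equiv p\pm1\pmod{2p}$. At an interior point it must be an even integer or $1+2/d$.

Conversely, we construct all these exponents. The endpoint exponent $q/p$ occurs in a chain of $p-1$ matrices with analytic potentials and spectral cutoffs, and no shorter chain produces it. This covers the whole unitary series. The interior exponent $1+2/d$ occurs in a convergent chain of $\lceil d/2\rceil$ matrices with smooth potentials. The exponent $5/3$ of the external source model is thus one member of an infinite family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the chain of $n$ Hermitian matrices of size $N\times N$ with joint distribution
\begin{equation}\label{model}
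\frac1{Z_N}\exp\Big(-N\Tr\Big(\sum_{k=1}^nV_k(M_k)-\sum_{k=1}^{n-1}M_kM_{k+1}-M_nA\Big)\Big)\,dM_1\cdots dM_n .
\end{equation}
The potentials $V_k$ are real, and $A$ is a fixed Hermitian matrix, the \emph{external source}. Other coupling constants can be reduced to $1$ by rescaling. The case $n=1$ is the matrix model with external source, and the case $n=2$, $A=0$ is the two-matrix model. We ask with which exponents the limiting eigenvalue density of $M_1$ can vanish. These exponents are expected to label the universality classes of local eigenvalue statistics.

For one matrix with an analytic potential and no source, the exponents are integers and half-integers \cite{DKMcL}. A source can create a cube root \cite{BH}. Mart\'inez-Finkelshtein and Silva \cite{MFS} treated sources with two eigenvalues, starting from a cubic spectral curve. They found that just one further exponent is possible, namely $5/3$, and that it appears in the quartic model of Bleher, Delvaux and Kuijlaars \cite{BDK}.

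Much more is expected from coupled matrices. Douglas \cite{Dou} proposed that a chain of $p-1$ matrices describes the $(p,q)$ minimal model coupled to gravity, with a resolvent singularity of order $q/p$. Daul, Kazakov and Kostov \cite{DKK} obtained every pair $(p,q)$ from two matrices, and Eynard \cite{Eyn} derived the spectral curve of a general chain. These solutions are formal and need not come from a probability measure. Even the Ising point $(3,4)$, recently analyzed by Duits, Hayford and Lee \cite{DHL}, is reached at a negative quartic coupling.

For actual ensembles there are results in special cases. Duits, Kuijlaars and Mo \cite{DKM} solved the two-matrix model with even potentials, one of them quartic, and Duits and Geudens \cite{DG} found an interior square root in it. Claeys, Kuijlaars, Liechty and Wang \cite{CKLW} computed several critical exponents when one potential is quadratic. The classification of singular points is posed as an open problem in \cite{Dui}, already for two matrices.

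Here we treat chains of every length. We show that an exponent $q/p$, with $2\le p<q$ coprime, can occur only if
\begin{equation}\label{arith}
q\equiv p\pm1\pmod{2p}\qquad\text{or}\qquad q=p+2 .
\end{equation}
For example, the pairs $(3,7)$, $(4,7)$ and $(5,8)$ never occur. In the other direction, we construct a Hermitian chain for every pair in \eqref{arith}. For the first family, the minimal length is exactly the number $p-1$ proposed by Douglas. The second family gives convergent ensembles whose densities vanish like $|x|^{7/5}$, $|x|^{9/7}$, and so on.

The proof uses the interpretation of the eigenvalues as a fluid that flows from each matrix to the next, due to Matytsin \cite{Mat} and made rigorous in \cite{GZ,Gui}. Near a singular point, the spectral curve splits into sectors that parametrize this fluid. Positivity of the density on the successive sector boundaries prescribes the signs of the numbers $\sin(\ell\pi(q-p)/p)$. The fact that the fluid never overlaps itself allows very few sign changes. In the simplest case these numbers must form the Perron--Frobenius eigenvector of a path with $p-1$ vertices, which is the first condition in \eqref{arith}. The same arithmetic appears, by a different mechanism, in the $O(n)$ and ADE matrix models \cite{KS,Kos}. Counting intersections of the curve with real lines is in the spirit of Kenyon and Okounkov \cite{KO}.

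\section{Statement of main results}

We write $\C_\pm=\{z:\pm\im z>0\}$, and $\spec X$ for the spectrum of $X$.

\subsection{Admissible chains}

Let $\tau$ be a faithful normal tracial state on a von Neumann algebra. On noncommutative polynomials in $X_0,\dots,X_{n+1}$, let $\partial_k$ be the derivation with $\partial_kX_j=\delta_{jk}\,1\otimes1$.

\begin{definition}\label{def}
An \emph{admissible chain} of length $n$ consists of bounded self-adjoint elements $X_0=0,X_1,\dots,X_{n+1}$, where $X_{n+1}$ has finite spectrum, and of potentials $V_k$ that are real analytic near $\spec X_k$. For $1\le k\le n$ we require the loop equations
\begin{equation}\label{loop}
\tau\big(P\,(V_k'(X_k)-X_{k-1}-X_{k+1})\big)=\tau\otimes\tau(\partial_kP)
\end{equation}
for all polynomials $P$, and the Markov property
\begin{equation}\label{markov}
\tau([X_k,P]\,Q)=0,\qquad P\in\C\langle X_0,\dots,X_k\rangle,\quad Q\in\C\langle X_k,\dots,X_{n+1}\rangle .
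\end{equation}
\end{definition}

The large $N$ limits of \eqref{model} are of this kind. For the loop equations this is standard; see for instance \cite{GMS}.

\begin{prop}\label{limit}
Let the $V_k$ be polynomials of even degree at least $4$ with positive leading coefficients. Suppose that $\|A\|$ is bounded in $N$ and that the eigenvalue distribution of $A$ converges to a measure with finite support. Then the normalized joint moments of $(M_1,\dots,M_n,A)$ are tight. Every limit in distribution is almost surely the joint law of an admissible chain.
\end{prop}

\subsection{The possible exponents}

Define
\begin{align*}
\mathcal E_n&=\{q/p:\ 2\le p\le n+1,\ \ q>p,\ \ q\equiv p\pm1 \ (\mathrm{mod}\ 2p)\},\\
\mathcal I_n&=\{1+2/d:\ 3\le d\le 2n+1\},
\end{align*}
where $p,q,d$ are integers. Both sets are empty for $n=0$.

\begin{thmx}\label{A}
Let $\mu$ be the distribution of $X_1$ in an admissible chain of length $n$. Then $\mu$ has a continuous density $\rho$. Its support is a finite union of intervals and contains finitely many zeros of $\rho$. At each such zero $x_*$ there are $c,\alpha>0$ with
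\[
\rho(x_*+h)+\rho(x_*-h)=c\,h^\alpha(1+o(1)),\qquad h\downarrow0,
\]
and the following holds.
\begin{enumerate}[(i)]
\item If $\alpha>1$ and $x_*$ is an endpoint of the support, then $\alpha\in\mathcal E_n$.
\item If $\alpha>1$ and $x_*$ is an interior point, then $\alpha$ is an even integer or $\alpha\in\mathcal I_n$. The value $d=2n+1$ is impossible when $X_{n+1}=0$.
\item If $\alpha\le1$, then $\alpha\ge1/3$ and $1/\alpha\in\{2,3\}\cup\mathcal E_{n-1}\cup\mathcal I_{n-1}$.
\end{enumerate}
\end{thmx}

Condition \eqref{arith} follows from (i) and (ii). For $n=1$ the exponents are the even integers, the half-integers, $1/3$ and $5/3$. This is the list of \cite{MFS}, now for a source with any finite number of eigenvalues.

\subsection{Chains with prescribed exponents}

The next two theorems show that every exponent in (i) and (ii) occurs. Even integers already occur for one matrix.

\begin{thmx}\label{B}
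Let $2\le p<q$ with $q\equiv p\pm1\pmod{2p}$, and let $n=p-1$. There are intervals $J_k=[0,b_k]$ and potentials $V_k$, real analytic near $J_k$, with the following property. Under \eqref{model} with $A=0$, restricted to $\spec M_k\subset J_k$, the eigenvalue distribution of $M_1$ converges in probability to a density with
\[
\rho(x)=c\,x^{q/p}(1+o(1)),\qquad x\downarrow0,\quad c>0 .
\]
Every limit of the joint moments is almost surely an admissible chain.
\end{thmx}

The last statement means that the cutoffs leave no boundary terms in the loop equations. Theorems \ref{A} and \ref{B} therefore give an exact answer for endpoints. A number $\alpha>1$ is an endpoint exponent of an admissible chain of length $n$ only if $\alpha\in\mathcal E_n$, and each $q/p\in\mathcal E_n$ is attained at length $p-1$. In particular, the exponent of the unitary model $(p,p+1)$ needs exactly $p-1$ matrices.

\begin{thmx}\label{C}
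Let $d\ge3$ and $n=\lceil d/2\rceil$. There are even potentials $V_k\in C^\infty(\R)$, equal to quartic polynomials for large $|x|$, with the following property. Under \eqref{model} with $A=0$, the eigenvalue distribution of $M_1$ converges in probability to a density with
\[
\rho(x)=c\,|x|^{1+2/d}(1+o(1)),\qquad x\to0,\quad c>0 .
\]
\end{thmx}

No cutoffs are used in Theorem \ref{C}, and its length is the smallest one that Theorem \ref{A} allows without a source. The singularity is created by the coupling. Indeed, for a single matrix with a smooth potential, $\rho^2$ is the negative part of a smooth function, so $2\alpha$ is an integer.

These results have some limits. The potentials in Theorem \ref{C} are smooth, and we do not prove that they can be chosen analytic or polynomial. We do not decide which exponents of Theorem \ref{B} survive without cutoffs, nor whether all values in Theorem \ref{A}(iii) occur. We also make no claim about local correlation functions.

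\subsection{Overview of the paper}

Section \ref{s:link} locates the zeros of the mixed resolvent of two neighboring matrices. Section \ref{s:curve} proves Proposition \ref{limit} and joins these zero sets into a spectral curve. Section \ref{s:local} studies this curve near a zero of $\rho$ and proves Theorem \ref{A}. Section \ref{s:constr} proves Theorems \ref{B} and \ref{C}.

\section{The mixed resolvent of two neighbors}\label{s:link}

Fix an admissible chain and $0\le k\le n$. We call $(X,Y)=(X_k,X_{k+1})$ \emph{link $k$}, and put
\[
H(x,y)=H_k(x,y)=1-\tau\big((x-X)^{-1}(y-Y)^{-1}\big).
\]
Let $\delta$ be the derivation of $\C\langle X,Y\rangle$ with $\delta X=X\otimes1-1\otimes X$ and $\delta Y=0$. Apply \eqref{loop} to $[X,P]$ and remove the term with $X_{k-1}$ by \eqref{markov}. This gives
\begin{equation}\label{angular}
\tau(P\,[X,Y])=\tau\otimes\tau(\delta P).
\end{equation}
For $k=0$ the identity is trivial. It is symmetric in $X$ and $Y$, because $\tau\otimes\tau$ annihilates $P\otimes1-1\otimes P$. Like \eqref{loop} and \eqref{markov}, it extends to resolvents by power series and analytic continuation.

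\begin{prop}\label{link}
\begin{enumerate}[(a)]
\item $H$ has no zeros in $\C_+\times\C_+$ or in $\C_-\times\C_-$.
\item For $0<t<1$ and $u\in\R$, at most one zero $(x,y)\in\C_-\times\C_+$ of $H$ satisfies $(1-t)x+ty=u$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s=1-t$ and $D=sX+tY$. Write
\[
K=(x-X)^{-1},\qquad L=(y-Y)^{-1},\qquad R=(\omega-D)^{-1},
\]
and
\[
g=\tau(R),\qquad \zeta=\omega+st\,g,\qquad \mathsf A=1-t\,\tau(KR),\qquad \mathsf B=1-s\,\tau(RL).
\]
We use the following facts of Biane \cite{Bia}. The map $\omega\mapsto\zeta$ is conformal from $\{\omega\in\C_+:st\,\tau(RR^*)<1\}$ onto $\C_+$. Its inverse $\omega_t$ extends continuously to $\R$. Moreover, $\omega_t(u)\notin\spec D$ when $u$ lies in the open set $\{\im\omega_t>0\}$ or outside its closure, and so for a dense set of real $u$.

\emph{Two identities.} We have $[X,D]=t[X,Y]$ and
\[
\delta K=K\otimes1-1\otimes K,\qquad \delta R=s\,(RX\otimes R-R\otimes XR).
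\]
Take $P=KRLK$ in \eqref{angular}, multiply by $t$, and set $S=\tau(KRL)$. Since $K[X,D]K=KD-DK$, we obtain
\[
(\omega-sx-ty)S-\tau(KL)+s\tau(RL)+t\tau(KR)=st\big(\tau(KR)\tau(RL)-gS\big).
\]
Equivalently,
\begin{equation}\label{factor}
H(x,y)-\mathsf A\,\mathsf B=(sx+ty-\zeta)\,S .
\end{equation}

Next take $P=R_1KR_2$, where the subscripts refer to two values $\omega_1,\omega_2$. Put $k_j=\tau(KR_j)$, $Q=\tau(XR_1KR_2)$ and $e=\tau(XR_1R_2)$. By the resolvent identity, $(\tau(XR_1)-\tau(XR_2))\,\tau(P)=e\,(k_1-k_2)$. Hence \eqref{angular} reads
\[
(\omega_1-\omega_2)Q+x(k_1-k_2)-(g_1-g_2)=st\,e\,(k_1-k_2)-st(g_1-g_2)Q+t(k_1g_2-g_1k_2),
\]
that is,
\begin{equation}\label{mobius}
t(\zeta_1-\zeta_2)\,Q=(x-st\,e-tg_2)\,\mathsf A_1-(x-st\,e-tg_1)\,\mathsf A_2 .
\end{equation}

\emph{Proof of (a).} Let a prime denote $\partial_\omega$. Dividing \eqref{mobius} by $\omega_1-\omega_2$ and letting $\omega_2\to\omega_1$ gives
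\[
t\zeta'Q=(x-st\,e-tg)\,\mathsf A'+tg'\mathsf A .
\]
From $\partial_tR=R(D-X)R/t$ we find
\[
\partial_t\mathsf A=Q-\omega\mathsf A'/t,\qquad \partial_t\zeta=-tg-s\omega g'-se .
\]
Eliminating $Q$ and $e$, we get
\[
t\zeta'\,\partial_t\mathsf A=(x-\zeta+t\,\partial_t\zeta)\,\mathsf A'+tg'\mathsf A .
\]
Fix $x,z\in\C_+$ and $0<t_0\le1$. For $0\le t\le t_0$, let $\omega(t)=\omega_t\big(x+t(z-x)/t_0\big)$. This path is smooth by the implicit function theorem, since $|\zeta'-1|<1$ along it. It satisfies $t\zeta'\dot\omega=-(x-\zeta+t\,\partial_t\zeta)$. Therefore $\frac{d}{dt}\mathsf A=(g'/\zeta')\mathsf A$ along the path, and $\mathsf A=1$ at $t=0$. We conclude that
\begin{equation}\label{nonzero}
\mathsf A\big(x,\omega_{t_0}(z)\big)\ne0,\qquad x,z\in\C_+ .
\end{equation}
For $t_0=1$ the left side is $H(x,z)$. This proves (a), the second case following by conjugation. By symmetry, \eqref{nonzero} also holds for $\mathsf B$.

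\emph{Proof of (b).} Suppose first that $\omega=\omega_t(u)\notin\spec D$, so that $\zeta(\omega)=\zeta(\bar\omega)=u$. The functions $\mathsf A$ and $\mathsf B$ tend to $1$ at infinity. By \eqref{nonzero} and Hurwitz's theorem, $\mathsf B(\cdot,\omega)$ has no zeros in $\C_+$ and $\mathsf A(\cdot,\bar\omega)$ has none in $\C_-$. By \eqref{factor}, a zero of $H$ as in (b) must have $\mathsf A(x,\omega)=0$. This is impossible if $\omega$ is real. Otherwise, \eqref{mobius} with $\omega_1=\omega$ and $\omega_2=\bar\omega$ forces $x=st\,e+tg_1$.

This proves (b) for a dense set of $u$. Two distinct zeros for some other $u$ would persist for all nearby $u$, again by Hurwitz's theorem.
\end{proof}

\section{The spectral curve}\label{s:curve}

\subsection{Proof of Proposition \ref{limit}}

Put $M_0=0$ and $M_{n+1}=A$. Condition on the other matrices, on the eigenvectors of $M_k$, and on all eigenvalues of $M_k$ but one. The remaining eigenvalue $\lambda$ has density proportional to
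\[
e^{-N(V_k(\lambda)-h\lambda)}\prod_j(\lambda-\lambda_j)^2,\q\quad |h|\le\|M_{k-1}\|+\|M_{k+1}\| .
\]
By Jensen's inequality, the integral of the product over $[-1,1]$ is at least $e^{-2N}$. So wherever $|\lambda|$ is large and exceeds all other eigenvalues of all the matrices in modulus, the conditional density is at most $e^{-cN\lambda^4}$. Hence, for $r\ge r_0$,
\begin{equation}\label{norm}
\mathbb P\big(\max_k\|M_k\|>r\big)\le nNe^{-cNr^4}.
\end{equation}
This argument uses only that the $V_k$ are continuous and grow at least quartically. It gives tightness. By the GNS construction, every limit is almost surely the law of bounded self-adjoint elements under a faithful trace.

Let $\Lambda_k(P)$ be the difference of the two sides of \eqref{loop}, computed with $N^{-1}\Tr$. Integration by parts in $M_k$ gives
\[
\mathbb E[\phi\,\Lambda_k(P)]=N^{-2}\,\mathbb E[D_P\phi],
\]
where $D_P$ is the derivative in $M_k$ in the direction $P$. With $\phi=\overline{\Lambda_k(P)}$ and \eqref{norm}, we get $\mathbb E|\Lambda_k(P)|^2=O(N^{-2})$.

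For \eqref{markov}, work in an eigenbasis of $M_k$, where
\[
N^{-1}\Tr([M_k,P]Q)=N^{-1}\sum_{i\ne j}(\lambda_i-\lambda_j)P_{ij}Q_{ji}.
\]
The law is unchanged if $M_1,\dots,M_{k-1}$ are all conjugated by one diagonal matrix of independent uniform phases. Averaging over the phases makes the terms of the sum orthogonal, so its second moment is $O(1/N)$. Thus \eqref{loop} and \eqref{markov} hold almost surely in the limit. \qed

\subsection{A product formula}

Put $D_j=x_j-X_j$, $K_j=D_j^{-1}$ and $W_j=(V_j'(x_j)-V_j'(X_j))K_j$. Note that $W_j$ is holomorphic in $x_j$ across $\spec X_j$. The next identity is a version of Eynard's master loop equation \cite{Eyn}.

\begin{lem}\label{product}
Let $0\le i\le k\le n$, and suppose that
\begin{equation}\label{rec}
x_{j-1}+x_{j+1}=V_j'(x_j),\qquad i<j\le k .
\end{equation}
Define $Q_{i-1}=0$, $Q_i=K_i$ and $Q_j=Q_{j-1}W_j-Q_{j-2}$. Then
\[
\prod_{j=i}^kH_j(x_j,x_{j+1})=1-\tau(Q_kK_{k+1}).
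\]
In particular, the product continues holomorphically across $x_j\in\spec X_j$ for $i<j\le k$.
\end{lem}

\begin{proof}
We first claim that, for $R$ in the algebra generated by $X_{j+1},\dots,X_{n+1}$,
\begin{equation}\label{star}
\tau(Q_jD_jR)=\tau(R)+\tau(Q_{j-1}D_{j+1}R).
\end{equation}
This is clear for $j=i$. For $j>i$, the element $RQ_{j-1}$ does not involve $X_j$. So \eqref{loop} and \eqref{rec} give
\[
\tau(Q_{j-1}W_jD_jR)=\tau(Q_{j-1}D_{j-1}R)+\tau(Q_{j-1}D_{j+1}R),
\]
and \eqref{star} follows by induction.

Now let $k>i$, and apply \eqref{loop} for $X_k$ to $P=Q_{k-1}K_kK_{k+1}$. By \eqref{markov}, functions of $X_{k-1}$ and of $X_k$ may be moved past $Q_{k-1}$ under the trace. We obtain
\[
-\tau(Q_{k-1}W_kK_{k+1})+\tau(Q_{k-1}D_{k-1}K_kK_{k+1})+\tau(Q_{k-1}K_k)=\tau(Q_{k-1}K_k)\,\tau(K_kK_{k+1}).
\]
By \eqref{star}, the second term equals $\tau(K_kK_{k+1})+\tau(Q_{k-2}K_{k+1})$. Hence
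\[
1-\tau(Q_kK_{k+1})=\big(1-\tau(Q_{k-1}K_k)\big)H_k ,
\]
and the lemma follows by induction on $k$.
\end{proof}

Let $G(x)=\tau((x-X_1)^{-1})$. Since $H_0=1-G(x_1)/x_0$, the zero set of $H_0$ is the graph $x_0=G(x_1)$.

\begin{lem}\label{puiseux}
Near each $x_*\in\supp\mu$, the restriction of $G$ to $\C_+$ is a convergent power series in $(x-x_*)^{1/r}$, for some integer $r\ge1$.
\end{lem}

\begin{proof}
Lemma \ref{product} gives $x_0H_0H_1=x_0-\tau(W_1K_2)$. If $x_0=G(x_1)$ were large, then $x_2=V_1'(x_1)-x_0$ would be large, and $x_0=\tau(W_1K_2)$ would be small. So $G$ is bounded near $x_*$, and its cluster set at $x_*$ from $\C_+$ is compact and connected.

Let $x_0^*$ be a cluster value and put $x_1^*=x_*$. Compute $x_2^*,x_3^*,\dots$ from \eqref{rec}, and let $k\le n$ be the largest index such that $x_j^*\in\spec X_j$ for all $1\le j\le k$. Then $x_{k+1}^*$ is either outside $\spec X_{k+1}$ or isolated in it. By Lemma \ref{product},
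\[
\Phi(x_0,x_1)=(x_{k+1}-x_{k+1}^*)^2\,x_0\prod_{j=0}^kH_j
\]
is holomorphic near $(x_0^*,x_*)$. It is not identically zero, because no factor is. It vanishes on the graph of $G$, since by the same lemma $\prod_{j=1}^kH_j$ is finite when $x_1\in\C_+$ and $x_{k+1}\ne x_{k+1}^*$.

After dividing by a power of $x_1-x_*$, we may assume $\Phi(\cdot,x_*)\not\equiv0$. Thus every cluster value is isolated, and $G$ has a limit at $x_*$. The Weierstrass preparation theorem and Puiseux's theorem finish the proof.
\end{proof}

It follows that $\mu$ has the continuous density $\rho=-\pi^{-1}\im G(\cdot+i0)$. On each side of any point, $\rho$ either vanishes identically or is asymptotic to a positive multiple of a power. By compactness, this proves the statements of Theorem \ref{A} that precede (i).

\section{Local behavior of the density}\label{s:local}

Fix $x_*\in\supp\mu$ with $\rho(x_*)=0$, and take $k$ and the $x_j^*$ as in the proof of Lemma \ref{puiseux}. All the $x_j^*$ are real. Let $s\mapsto(x_0(s),x_1(s))$ be an injective parametrization of the branch containing the graph of $G$. It is defined in a disc around $s=0$, which we shrink as needed.

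The recursion \eqref{rec} defines $x_2(s),\dots,x_{k+1}(s)$, and any two consecutive $x_j$ determine the others. So the smaller of the orders of $x_j-x_j^*$ and $x_{j+1}-x_{j+1}^*$ is a number $p$ that does not depend on $j$. For a \emph{time} $\theta=j+t\in[0,k+1]$, with $0\le t\le1$, put
\[
\zeta_\theta=(1-t)(x_j-x_j^*)+t(x_{j+1}-x_{j+1}^*),\qquad f=\partial_\theta\zeta_\theta .
\]
A \emph{ray} is an analytic arc issuing from $s=0$. If $\zeta_\theta$ has order $r$, then it is real on exactly $2r$ rays. Their directions are equally spaced, and the sign of $\zeta_\theta$ on them alternates.

\subsection{Liquid cells}

A \emph{cell} of link $j$ is a component of $\{\im x_j<0<\im x_{j+1}\}$ in the punctured disc. It is \emph{liquid} if $H_j(x_j,x_{j+1})$ vanishes on it. At each point of a liquid cell we have $\im f>0$, and $\zeta_\theta$ is real for exactly one $\theta\in(j,j+1)$. We say that the point is \emph{liquid at time} $\theta$. The graph of $G$ over $\C_+$ gives the only liquid cell of link $0$.

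\begin{lem}\label{cross}
On a boundary ray of a liquid cell of link $j$, one of the following holds.
\begin{enumerate}[(1)]
\item All the $x_i$ are real. We call this a \emph{real ray}.
\item Exactly one of $x_j,x_{j+1}$, say $x_l$, is real. Then $1\le l\le k$, and the ray separates liquid cells of the links $l-1$ and $l$. We call its points liquid at time $l$.
\end{enumerate}
Moreover, for every $\theta$, the function $\zeta_\theta$ is injective on the set of points that are liquid at time $\theta$.
\end{lem}

\begin{proof}
If $x_j$ and $x_{j+1}$ are both real, then \eqref{rec} gives (1). Suppose that only $x_l$ is real. Just across the ray, $x_j$ and $x_{j+1}$ lie in the same half plane, so $H_j\ne0$ there by Proposition \ref{link}(a).

If $l=0$ or $l=k+1$, then $x_l\notin\spec X_l$ along the ray. So $H_j$ is holomorphic across the ray, which is a contradiction. Otherwise $\im x_{l-1}=-\im x_{l+1}\ne0$ on the ray, and $H_{l-1}H_l$ is holomorphic across it by Lemma \ref{product}. This product vanishes on both sides. Hence its other factor vanishes on the far side, which proves (2).

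For non-integer $\theta$, injectivity is Proposition \ref{link}(b). Suppose that two points liquid at time $l$ had the same value of $\zeta_l$. By Hurwitz's theorem, $\zeta_\theta$ would take this value near each of them for $\theta$ slightly larger than $l$. Both new points would be liquid at time $\theta$, a contradiction.
\end{proof}

In particular, at most two rays are liquid at any given time, and $\zeta_\theta$ has opposite signs on them.

Let $a(\theta)$ be the coefficient of $s^p$ in $\zeta_\theta$. By Lemma \ref{cross}, $x_1$ is real on both boundary rays of the liquid cell of link $0$. So this cell is a whole component of $\{\im x_1>0\}$. As $\im x_0$ keeps its sign there, the order of $\zeta_0$ cannot exceed that of $\zeta_1$, and therefore $a(0)\ne0$. In the same way, $a(k+1)\ne0$ if link $k$ has a liquid cell.

Choose the parameter so that $\zeta_0=\pm s^p$. If $a(1)\ne0$, then
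\[
G(x)=G(x_*)+\frac{a(0)}{a(1)}\,(x-x_*)+o(x-x_*),
\]
and $\im G\le0$ on both sides of $x_*$ forces $a(1)$ to be real. The function $a$ is linear on each link and satisfies
\begin{equation}\label{jacobi}
a(j-1)+a(j+1)=V_j''(x_j^*)\,a(j).
\end{equation}
Hence $a$ is real, changes sign at each of its zeros in $(0,k+1)$, and has at most one zero in each interval $[j,j+1]$. So it has at most $n+1$ zeros, and at most $n$ if $a(1)=0$.

\subsection{A walk on the zeros of $a$}

We take as \emph{marks} the integers in $[0,k+1]$, except that an integer $1\le j\le k$ with $a(j)=0$ is replaced by the two marks $j\pm\eta$, with $\eta$ small. For consecutive marks $\theta'<\theta''$, the points liquid at times in $(\theta',\theta'')$ form whole components of
\[
\{\im\zeta_{\theta'}<0<\im\zeta_{\theta''}\}.
\]
Within a link this is clear. Across an integer $j$ it follows from Lemma \ref{cross}, because $\im f$ jumps there by $O(|\im x_j|)$ and $\eta$ is small. We call these components \emph{pieces}.

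The directions $\arg s=\ell\pi/p$, $\ell\in\mathbb Z$, cut the disc into $2p$ \emph{wedges}. Since $\zeta_{\theta'}$ and $\zeta_{\theta''}$ both have order $p$, there are two kinds of pieces.
\begin{itemize}
\item If $a(\theta')a(\theta'')>0$, the piece is \emph{thin}: both boundary rays have the same direction $\ell\pi/p$. Each of $\zeta_{\theta'},\zeta_{\theta''}$ is real on only one ray with that direction. So one boundary ray is liquid at time $\theta'$ and the other at time $\theta''$, and the two functions have the same sign on them.
\item If $a(\theta')a(\theta'')<0$, the piece is \emph{wide}: it is asymptotic to a wedge. We attach to it the zero of $a$ in $(\theta',\theta'')$.
\end{itemize}

Start from the graph of $G$ and rotate around $s=0$ in both senses, passing from piece to piece until a real ray is met. Time is monotone along a run of thin pieces, and by Lemma \ref{cross} such a run can only end in a wide piece. So the wide pieces, read counterclockwise, define a \emph{walk} on the zeros of $a$. Each step of the walk goes to a neighboring zero.

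Each step also corresponds to a direction $\ell\pi/p$. For every mark $\theta$ between the two zeros, a ray with this direction is liquid at time $\theta$. Let $\epsilon_\ell$ be the sign of $\zeta_\theta$ on it. Crossing the ray counterclockwise, $\im\zeta_\theta$ increases if $\epsilon_\ell=+$. So the step goes down in time if $\epsilon_\ell=+$, and up if $\epsilon_\ell=-$. By Lemma \ref{cross}, no step is made twice in the same sense. If the walk is periodic, this and the next lemma refer to one minimal period.

\begin{lem}\label{vertex}
Let $\theta_*$ be a zero visited by the walk, and let $r$ be the order of $\zeta_{\theta_*}$. Then $p<r\le3p$, and $\theta_*$ is visited at most twice. If it is visited twice, then $r<2p$.
\end{lem}

\begin{proof}
Clearly $r>p$, and $\zeta_{\theta_*}\not\equiv0$ by injectivity. Consider the rays on which $\zeta_{\theta_*}$ is real and whose directions lie strictly inside a wedge attached to $\theta_*$. They are liquid at time $\theta_*$, so there are at most two of them in all, with opposite signs.

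The directions are spaced by $\pi/r$. So each wedge contains at least one, at least two if $r>2p$, and at least three if $r>3p$. If $r=2p$, then either each wedge contains two, or each contains only its bisector. In the second case $\zeta_{\theta_*}$ has the same sign on all the bisectors. The lemma follows.
\end{proof}

Now let $p\ge2$. Write
\[
\zeta_1=\phi(s^p)+ws^q+O(s^{q+1}),
\]
where $\phi$ is a real polynomial and $ws^q$ is the first term that is not a real multiple of a power of $s^p$. Such a term exists because the parametrization is injective, and $q>p$. By \eqref{rec},
\begin{equation}\label{expansion}
\zeta_\theta=\phi_\theta(s^p)+b(\theta)ws^q+O(s^{q+1}).
\end{equation}
Here $\phi_\theta$ is real with $\phi_\theta'(0)=a(\theta)$, and $b$ is the piecewise linear solution of \eqref{jacobi} with $b(0)=0$ and $b(1)=1$. The Wronskian $ab'-a'b$ is the constant $a(0)$. So at a visited zero of $a$ we have $b\ne0$, and Lemma \ref{vertex} gives
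\begin{equation}\label{r}
r\in\{q,2p,3p\},\qquad\text{and}\qquad q<2p\ \text{ if some zero is visited twice.}
\end{equation}

\begin{lem}\label{sign}
For every step of the walk,
\[
\epsilon_\ell\,\delta_\ell\ge0,\qquad\text{where}\quad\delta_\ell=a(0)\sin\big(\arg w+\ell\pi(q-p)/p\big).
\]
\end{lem}

\begin{proof}
On the ray that is liquid at the mark $\theta$, we have $\im\zeta_\theta=0$. By \eqref{expansion}, this gives $\im s^p=-(b/a)\im(ws^q)+o(|s|^q)$. Hence
\[
0<\im f=\frac{a(0)}{a(\theta)}\,\im(ws^q)+o(|s|^q).
\]
On this ray $\arg s\to\ell\pi/p$, and $\epsilon_\ell$ is the sign of $(-1)^\ell a(\theta)$. The claim follows.
\end{proof}

\begin{prop}\label{types}
Let $p\ge2$, and let $Z$ be the number of zeros visited by the walk. One of the following holds.
\begin{enumerate}[(1)]
\item The walk is monotone, $Z=p$, and $q\equiv p\pm1\pmod{2p}$.
\item The walk turns once, $p\ge3$, $q=p+2$ and $Z=\lfloor p/2\rfloor+1$. Its two ends are at the same zero if $p$ is odd.
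\item The walk turns twice, $(p,q)=(6,9)$ and $Z=4$. It does not end at its lowest zero.
\item The walk is periodic, $q=p+1$ and $Z\ge p+1$.
\end{enumerate}
Thus $q/p\in\mathcal E_{Z-1}$ in case (1), and $q/p\in\mathcal I_{Z-1}$ in the other cases.
\end{prop}

\begin{proof}
\emph{Suppose that no real ray is met.} There are finitely many pieces and the walk can be retraced, so it is periodic. As no step is repeated, one period consists of $m$ steps up and $m$ steps down. It winds a whole number of times around $s=0$, so $m\ge p\ge2$. Thus some zero is visited twice, and $q<2p$ by \eqref{r}.

The argument of the sine in $\delta_\ell$ now advances by less than $\pi$ at each step. By Lemma \ref{sign}, $m$ consecutive values $\delta_\ell$ are nonnegative, so their arguments lie in a single interval of length $\pi$. Hence $(p-1)(q-p)\le p$. Since $q-p<p$, this forces $q=p+1$. This is case (4).

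\emph{Suppose that a real ray is met.} Rotate $s$ so that this ray is the positive axis. All the $x_j$ then have real Taylor coefficients. By injectivity of the parametrization, the two real half-axes are the only real rays. So the walk fills a half disc, which we may take to be the upper one. It has $p-1$ steps, indexed by $\ell=1,\dots,p-1$.

Here $w$ is real and $p\nmid q$. Write $q-p\equiv\pm\lambda\pmod{2p}$ with $1\le\lambda\le p-1$. Up to a common sign,
\[
\delta_\ell=\sin(\ell\lambda\pi/p),
\]
and this sequence changes sign exactly $\lambda-1$ times. A walk that never repeats a step turns at most twice. By Lemma \ref{sign}, $\lambda\le3$.

If $\lambda=1$, all $\delta_\ell$ have the same strict sign, and we are in case (1). If $\lambda\ge2$, the walk turns, so the zero next to the turning point is visited twice. Then $q<2p$ and $q=p+\lambda$.

For $\lambda=2$ the sign of $\epsilon_\ell$ changes once, at $\ell=p/2$. The two monotone runs have $\lfloor p/2\rfloor$ and $\lfloor(p-1)/2\rfloor$ steps. This is case (2).

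For $\lambda=3$ there are three monotone runs, of lengths $m_1,m,m_2$, with $m_1,m_2\ge\lceil p/3\rceil-1$. The first and last runs go in the same sense and share no step, so $m_1+m_2\le m$. Equality would make the walk visit one zero three times, contrary to Lemma \ref{vertex}. Since $m_1+m+m_2=p-1$, we get
\[
4(\lceil p/3\rceil-1)\le2(m_1+m_2)\le p-2 .
\]
As $p\ge4$, the only solution is $p=6$, with $(m_1,m,m_2)=(1,3,1)$. This is case (3).
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Suppose first that $a(1)=0$. Then $\zeta_1$ has order $r\in(p,3p]$ and $\zeta_0$ has order $p$. So the leading term of $G(x)-G(x_*)$ is a multiple of $(x-x_*)^{p/r}$. A non-integer power cannot be real on both sides of $x_*$, so $\alpha=p/r\in[1/3,1)$. If $p=1$, then $r\in\{2,3\}$. If $p\ge2$, we use \eqref{r} and Proposition \ref{types} with $Z\le n$. This gives (iii).

Suppose now that $a(1)\ne0$. If $p=1$, then $G$ continues analytically through $x_*$. So $\rho$ is analytic and nonnegative near $x_*$, which makes $x_*$ an interior point and $\alpha$ an even integer.

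If $p\ge2$, the first term of $G$ that is not a real multiple of an integer power of $x-x_*$ has exponent $q/p$. Thus $\alpha=q/p>1$. The liquid cell of link $0$ is the wide piece at the lowest zero of $a$, and this zero is visited only once. The point $x_*$ is an endpoint of the support exactly when this cell has a real boundary ray, that is, when the walk ends there. Recall also that $Z\le n+1$.

At an endpoint we are therefore in case (1), or in case (2) with $p$ even. In the latter case $\alpha=1+1/(p/2)$ with $2\le p/2\le n$. Both possibilities give $\alpha\in\mathcal E_n$. At an interior point the walk turns, so $\alpha\in\mathcal I_n$.

Finally, $d=2n+1$ can only come from case (2) with $p=2n+1$. Then $Z=n+1$, and both ends of the walk are at the highest zero, which lies inside link $n$. So link $n$ has two liquid cells. If $X_{n+1}=0$, the zero set of $H_n$ is a graph over $x_n$, and there is at most one. \qed

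\section{Construction of critical chains}\label{s:constr}

In this section we write the model with the weight
\begin{equation}\label{model2}
\exp\Big(-N\Tr\Big(\sum_{k=1}^nU_k(M_k)+\sum_{k=1}^{n-1}\frac{(M_{k+1}-M_k)^2}{2T_k}\Big)\Big),\qquad \spec M_k\subset J_k ,
\end{equation}
where $T_k>0$. Rescaling the matrices by positive factors brings it to the form \eqref{model} with $A=0$. We choose the limiting densities first and the potentials last.

\subsection{A criterion for convergence}

Let $\Sigma(\nu)=\iint\log|u-v|\,d\nu(u)\,d\nu(v)$ and
\[
\mathcal A_T(\nu,\nu')=\inf\int_0^T\!\!\int\Big(\frac{m^2}{2\varrho}+\frac{\pi^2}{6}\varrho^3\Big)du\,dt .
\]
The infimum is over solutions of $\varrho_t+m_u=0$ with $\varrho\ge0$ that lead from $\nu$ to $\nu'$.

We use the asymptotics of the spherical integral. Suppose that $X,Y$ are uniformly bounded and that their eigenvalue distributions converge to $\nu,\nu'$. Guionnet and Zeitouni \cite{GZ} proved that
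\[
N^{-2}\log\int e^{-N\Tr(X-UYU^*)^2/2T}\,dU
\]
converges, where $dU$ is Haar measure. If $\Sigma(\nu)$ and $\Sigma(\nu')$ are finite, the limit equals
\[
-\mathcal A_T(\nu,\nu')-\tfrac12\Sigma(\nu)-\tfrac12\Sigma(\nu')
\]
up to a constant, and the infimum is attained by a compactly supported flow \cite[Section 2]{Gui}.

Combine this with the large deviation principle of \cite{BAG} and Varadhan's lemma. For compact $J_k$, the eigenvalue distributions under \eqref{model2} then concentrate on the minimizers of
\[
\mathcal F=\sum_{k=1}^n\int U_k\,d\nu_k+\sum_{k=1}^{n-1}\mathcal A_{T_k}(\nu_k,\nu_{k+1})-\tfrac12\Sigma(\nu_1)-\tfrac12\Sigma(\nu_n)
\]
among measures $\nu_k$ on $J_k$ with finite $\Sigma$. By \eqref{norm}, the same holds for $J_k=\R$ and potentials that are quartic at infinity, if we minimize over measures on a large interval.

A \emph{calibrated flow} on $[0,T]\times\R$ consists of a bounded, compactly supported solution $(\varrho,m)$ of $\varrho_t+m_u=0$ and a locally Lipschitz function $\Theta$. We require that, almost everywhere,
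\[
\Theta_t+\tfrac12\Theta_u^2=\tfrac{\pi^2}2\varrho^2\ \text{ and }\ m=\varrho\,\Theta_u\quad\text{where }\varrho>0,
\]
\[
\Theta_t+\tfrac12\Theta_u^2\le0\ \text{ and }\ m=0\quad\text{where }\varrho=0 .
\]
Reversing time and the signs of $m$ and $\Theta$ gives another calibrated flow.

\begin{lem}\label{criterion}
Let $\rho_1,\dots,\rho_n$ be bounded probability densities supported in $J_1,\dots,J_n$. Suppose that $\rho_k$ is joined to $\rho_{k+1}$ by a calibrated flow of duration $T_k$, with function $\Theta^k$. Put
\[
\Theta_k^-=\Theta^{k-1}(T_{k-1},\cdot),\qquad \Theta_k^+=\Theta^k(0,\cdot),
\]
except that $\Theta_1^-=-\log|\cdot|*\rho_1$ and $\Theta_n^+=\log|\cdot|*\rho_n$. Assume that
\[
\Xi_k=U_k+\Theta_k^--\Theta_k^+
\]
is constant on $\supp\rho_k$ and is not smaller elsewhere on $J_k$. Then the eigenvalue distribution of each $M_k$ converges in probability to $\rho_k$.
\end{lem}

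\begin{proof}
For any competing flow $(\tilde\varrho,\tilde m)$ we have, pointwise,
\[
\frac{\tilde m^2}{2\tilde\varrho}+\frac{\pi^2}6\tilde\varrho^3\ \ge\ \Theta_u\tilde m+\Theta_t\tilde\varrho-\frac{\pi^2}3\varrho^3 .
\]
Equality holds for $(\varrho,m)$, and only if $\tilde\varrho=\varrho$. Integrate this using the continuity equation, and sum over the links. With a constant $C$ independent of the $\nu_k$, we obtain
\[
\mathcal F\ge\sum_{k=1}^n\int\Xi_k\,d\nu_k-\tfrac12\Sigma(\nu_1-\rho_1)-\tfrac12\Sigma(\nu_n-\rho_n)+C ,
\]
with equality for $\nu_k=\rho_k$. Since $\Sigma\le0$ on measures of total mass zero, $(\rho_k)$ is a minimizer. Any other minimizer must have the same $\nu_1$ and the same flows, so it coincides with $(\rho_k)$.
\end{proof}

\subsection{A flow through one link}

Let $\alpha>1$. Let $\rho$ be a density on $[0,b]$ that is smooth and positive on $(0,b)$, and such that $\rho(u)/\sqrt{b-u}$ is analytic and positive at $b$. Let $\kappa$ be a smooth, positive, rapidly decreasing function on $(-\infty,0)$. Put $\sigma=\rho-\kappa$. We assume that $\sigma$ is $C^1$ near $0$, that $\sigma(u)=O(|u|^\alpha)$, and that $\int\sigma(v)v^{-2}dv>0$. Define
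\begin{equation}\label{Gamma}
\Gamma(z)=\int\Big(\frac1{z-v}+\frac1v\Big)\sigma(v)\,dv,\qquad z\in\C_- .
\end{equation}
Then $\im\Gamma(u-i0)=\pi\sigma(u)$, $\Gamma(0)=0$ and $\Gamma'(0)<0$. Fix $T>t_*=-1/\Gamma'(0)$.

The flow below is the free convolution of the \emph{signed} measure $\sigma$ with a semicircle. Its negative part keeps the fluid in contact with the line $u=0$ after the time $t_*$.

\begin{lem}\label{flow}
There is a function $b(t)>0$ on $[0,T]$, with $b(0)=b$ and $-C\le\ddot b\le-c<0$, such that the following holds. For $t>0$ and real $u$, the equation
\begin{equation}\label{char}
z+t\,\Gamma(z)=u
\end{equation}
has a root in $\C_-$ exactly when $0<u<b(t)$, and this root is unique and simple. Put $f(t,u)=\Gamma(z)$. Then $\varrho=\im f/\pi$ and $m=\im f^2/2\pi$, extended by zero, form a calibrated flow that starts at $\rho$, with $\Theta_u=\re f$ on its support. The function $f(T,\cdot)$ is analytic on $(0,b(T))$. Near $b(T)$ it is a real power series in $\sqrt{u-b(T)}$ with a nonzero linear term.
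\end{lem}

\begin{proof}
We have $\Gamma(z)=z\,g(z)$, where $g$ is the Cauchy transform of the positive measure $\sigma(v)\,dv/v$. So \eqref{char} reads $z=u/(1+t\,g(z))$. There is no root for $u\le0$. For $u>0$ the right side maps $\C_-$ into itself and is not an automorphism. By the Schwarz--Pick lemma there is at most one root, and it is simple.

For real $z>b$, the signs of $\sigma$ give $\Gamma''(z)\ge-2\Gamma'(z)/z$. Also $\Gamma'(b+)=-\infty$ and $\Gamma'(+\infty)=0$. Hence there is a unique $z_t>b$ with $1+t\Gamma'(z_t)=0$, and $\Gamma''(z_t)>0$. Put $b(t)=z_t+t\Gamma(z_t)$. This is a nondegenerate local minimum, so \eqref{char} has a root in $\C_-$ for $u$ slightly below $b(t)$. We compute
\[
\dot b=\Gamma(z_t),\qquad \ddot b=-1/(t^3\Gamma''(z_t)).
\]
By the square root behavior of $\rho$ at $b$, the function $\ddot b$ has a negative limit as $t\to0$.

The set of $u$ for which a root exists is open. Every root satisfies
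\[
t\int\sigma(v)|z-v|^{-2}dv=1,
\]
so the roots stay bounded and away from $b$. At a boundary point of this set, they accumulate at a real point $z_0$ with $\im\Gamma(z_0)=0$. Then $z_0=0$ or $z_0>b$, and in the second case $z_0=z_t$. So the set is $(0,b(t))$.

The same argument shows that $f$ is continuous up to the boundary, with $f(t,0)=0$ and $f(t,b(t))=\dot b(t)$. Also $f(0,u)=\Gamma(u-i0)$. The statements about $f(T,\cdot)$ follow from the implicit function theorem and the simple critical point $z_T$.

From $f=\Gamma(u-tf)$ we get $f_t+ff_u=0$, whose imaginary part is the continuity equation. Let $\Theta=\int_0^u\re f$ for $0\le u\le b(t)$. Then $\Theta_t=-\frac12\re f^2$, as required. Let $\Theta=0$ for $u<0$. For $v=u-b(t)>0$, let
\begin{equation}\label{extension}
\Theta=\Theta(t,b(t))+\dot b\,v-(1-t/T)\,\psi(v),\qquad \psi(v)=C_0\min(v,\varepsilon)^2 .
\end{equation}
In this region
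\[
\Theta_t+\tfrac12\Theta_u^2=\ddot b\,v+\psi/T+\tfrac12(1-t/T)^2\psi'^2 .
\]
For any $C_0\ge0$, this is nonpositive once $\varepsilon$ is small.
\end{proof}

We will apply Lemma \ref{flow} repeatedly. Let $f_k^-$ be the final value of $f$ in the flow that arrives at $\rho_k$, and let $f_k^+$ be its initial value in the flow that leaves $\rho_k$. At the two ends put
\[
f_1^-(u)=-G_1(u+i0),\qquad f_n^+(u)=G_n(u-i0),
\]
where $G_k$ is the Cauchy transform of $\rho_k$. Both $f_k^\pm$ have imaginary part $\pi\rho_k$. On $\supp\rho_k$ we \emph{define}
\begin{equation}\label{kick}
U_k'=f_k^+-f_k^- .
\end{equation}
This makes $\Xi_k$ locally constant there. The function $U_k'$ is smooth on $(0,b_k)$, and analytic if $\rho_k$ is. It is analytic at the right endpoint $b_k$, where the square root terms cancel. It remains to choose $\kappa$ so that $U_k$ is regular at $0$.

To do so we follow an expansion along the flow. Suppose that $\Gamma(z)\sim z\,\Psi(\omega z^\nu)$ as $z\to0$ with $-\pi\le\arg z\le0$, where $\Psi$ is a real power series and $|\omega|=1$. Since $1+T\Psi(0)<0$, the root of \eqref{char} at $t=T$ has $\arg z\to-\pi$ as $u\downarrow0$. With $w=\omega z^\nu$ we have $u=e^{i\pi}z\,(-1-T\Psi(w))$. Therefore
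\begin{equation}\label{step}
f(T,u)\sim u\,\Phi\big(e^{-i\pi\nu}\omega u^\nu\big),\qquad\text{where}\quad \Phi\big(w\,(-1-T\Psi(w))^\nu\big)=\frac{\Psi(w)}{1+T\Psi(w)} .
\end{equation}
So $\Phi$ is again a real series, and each link multiplies the phase $\omega$ by $e^{-i\pi\nu}$.

\subsection{Proof of Theorem \ref{B}}

Let $\nu=1/p$ and $\omega_k=e^{-ik\pi/p}$. Start from the probability density $\rho_1(u)=Cu^{q/p}\sqrt{1-u}$ on $[0,1]$. We construct $\rho_2,\dots,\rho_{p-1}$ so that, near $0$,
\begin{equation}\label{indB}
f_k^-(u)=c_k+u\,\Phi_k(\omega_ku^{1/p}).
\end{equation}
Here $c_k$ is real and $\Phi_k$ is a convergent real series. Its first term of degree not divisible by $p$ is $\varphi_kw^{q-p}$, and the sign of $\varphi_k$ does not depend on $k$.

For $k=1$ this holds, because $G_1(z)$ is a real analytic function plus a real multiple of $(e^{-i\pi}z)^{q/p}\sqrt{1-z}$.

Assume \eqref{indB}, and continue $f_k^-$ to the lower half disc. Recall that $q-p\equiv\pm1\pmod{2p}$ and that $\rho_1>0$. So there is a constant $\gamma_k>0$ such that, as $u\downarrow0$,
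\[
\im f_k^-(u)\sim\gamma_k\sin\frac{k\pi}p\;u^{q/p},\qquad \im f_k^-(e^{-i\pi}u)\sim-\gamma_k\sin\frac{(k+1)\pi}p\;u^{q/p}.
\]
For $k\le p-2$ the second expression is negative. We may therefore take $\kappa=-\pi^{-1}\im f_k^-$ on a short interval to the left of $0$. Beyond that interval we extend $\kappa$ as a positive function, so small that $\int\sigma v^{-2}dv>0$.

Now $\Gamma-f_k^-$ is real on both sides of $0$, so by Schwarz reflection it is real analytic at $0$. Hence $U_k$ is analytic at $0$. Moreover, $\Gamma=z\,\Psi(\omega_kz^{1/p})$, where $\Psi-\Phi_k$ is a real series in $w^p$. Lemma \ref{flow} produces $\rho_{k+1}$. By \eqref{step}, the form \eqref{indB} holds for $k+1$, and $\varphi_{k+1}$ is a positive multiple of $\varphi_k$.

For $k=n=p-1$ we have $e^{-i\pi/p}\omega_n=-1$, so the continuation of $f_n^-$ is real on the negative axis. The same is true of $G_n$. Hence $U_n'=G_n-f_n^-$ is analytic at $0$ as well. With $J_k=\supp\rho_k$, Lemma \ref{criterion} gives the claimed convergence.

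It remains to check that the limits are admissible. The proof of \eqref{markov} in Section \ref{s:curve} is unaffected by the cutoffs. Let $\ell$ be the affine map of $J_k$ onto $[-1,1]$. For every integer $m\ge1$, the vector field $(1-\ell(M_k)^{2m})P$ is tangent to the boundary of $\{\spec M_k\subset J_k\}$. So integration by parts produces no boundary term, and in the limit
\[
\Lambda_k(P)=\Lambda_k(\ell(X_k)^{2m}P).
\]
Since $\rho_k$ is bounded, $\tau(|\ell(X_k)|^j)=O(1/(j+1))$. The right side is therefore at most
\[
\frac Cm+C\sum_{i+j=2m-1}\frac1{(i+1)(j+1)}=O\Big(\frac{\log(2m)}m\Big).
\]
Letting $m\to\infty$ gives \eqref{loop}. \qed

\subsection{Proof of Theorem \ref{C}}

Let $\nu=2/d$ and $\alpha=1+\nu<2$. All densities will be even. We apply Lemma \ref{flow} to their right halves and reflect the flows in $u=0$. Extending $\Theta$ evenly gives calibrated flows, because $\Theta(t,0)=0$.

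Now $U_k'$ must be \emph{odd}. We achieve this to infinite order at $0$. The sign $\sim$ denotes an asymptotic expansion at $0$ that may be differentiated term by term. We use Borel's lemma and two further facts.

\emph{Fact 1.} Let $h$ be a series in increasing positive powers of $z$, on $-\pi\le\arg z\le0$. Suppose that $\pi\sigma\sim\im h$ on both sides of $0$. Then the Cauchy transform of $\sigma$ has the expansion $h$ plus a real power series. Indeed, subtract a long truncation of $h$. The difference is holomorphic in the lower half disc, and its imaginary part on the diameter is $C^M$ and vanishes to order $M$ at $0$. So the difference is $C^{M-1}$ up to the boundary, with real Taylor coefficients.

\emph{Fact 2.} Suppose that $|\sigma(u)|\ge c|u|^\alpha$ on one side of $0$. Then the coefficients of $z^2,z^4,\dots$ in this real power series can all be removed, by adding to $\sigma$ a smooth function $\chi$ that is flat at $0$ and satisfies $|\chi|\le|\sigma|/2$. To see this, note that $\chi$ changes the coefficient of $z^j$ by $-\int\chi(v)v^{-j-1}dv$. Take
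\[
\chi(v)=\sum_{j=2,4,\dots}\beta_j\,\varepsilon_j^j\,h_j(v/\varepsilon_j),
\]
where $h_j$ is smooth, is supported in $1\le|v|\le2$ on the given side, and satisfies $\int h_jv^{-i-1}dv=\delta_{ij}$ for $0\le i\le j$. Choose $\beta_j$ to correct the $j$th coefficient. This does not disturb the earlier ones. Then choose $\varepsilon_j$ so small that the $j$th term is at most $2^{-j}|\sigma|$ and has $C^{j-1}$ norm at most $2^{-j}$. This is possible because $j>\alpha$.

\emph{The induction.} Suppose that
\begin{equation}\label{indC}
f_k^-(u)\sim u\,\Phi_k(e^{i\vartheta_k}u^\nu),\qquad \Phi_k\text{ real},\quad\Phi_k'(0)>0,\quad\vartheta_k\in(0,\pi)\cap\tfrac\pi d\,\mathbb Z .
\end{equation}
With $w=e^{i\vartheta_k}z^\nu$ we have $z^2=\pm w^d$. So adding an odd real power series preserves the form \eqref{indC}, and it does not change $\Phi_k'(0)$, since $d\ge3$.

If $\vartheta_k>2\pi/d$, the imaginary part of the series on the negative axis has the leading term
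\[
-\Phi_k'(0)\sin(\vartheta_k-2\pi/d)\,|u|^\alpha<0 .
\]
By Borel's lemma, choose $\kappa>0$ such that $-\pi\kappa$ has this imaginary part as its expansion, and such that $\int\kappa v^{-2}dv<\frac12\int_0^\infty\rho_kv^{-2}dv$. By Facts 1 and 2, we can modify $\kappa$ so that $\Gamma-f_k^-$ is asymptotic to an odd real series. The condition $\int\sigma v^{-2}dv>0$ still holds. Then $U_k'$ extends to a smooth odd function. By Lemma \ref{flow} and \eqref{step}, the form \eqref{indC} holds for $k+1$, with $\vartheta_{k+1}=\vartheta_k-2\pi/d$.

If $\vartheta_k=\pi/d$, we stop and take $f_k^+=G_k$. The series in \eqref{indC} is now $z\,\Phi_k((iz)^\nu)$. Like $G_k$, it satisfies $h(-\bar z)=-\overline{h(z)}$. So its imaginary part is the expansion of $\pi\rho_k$ on both sides of $0$. By Fact 1, $G_k-f_k^-$ is asymptotic to a real power series, and this series is odd by the same symmetry. Thus the last potential is also smooth and even. The last density satisfies
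\[
\pi\rho_k(u)=\Phi_k'(0)\sin(\pi/d)\,|u|^\alpha(1+o(1)).
\]

\emph{The start, for even $d$.} Take $\rho_1=C|u|^\alpha\sqrt{1-u^2}$. In $\C_+$ near $0$, the function $-G_1$ is an odd real analytic function plus a positive multiple of $e^{i(\pi-\pi/d)}z^\alpha\sqrt{1-z^2}$. So \eqref{indC} holds with $\vartheta_1=\pi-\pi/d$, and the induction stops at $k=d/2$.

\emph{The start, for odd $d$.} On $[0,1]$ take $\rho_1=C(u^\alpha\sqrt{1-u^2}+\chi)$, and define $\Gamma$ by \eqref{Gamma} with $\kappa=0$. By Fact 2, choose $\chi$ so that the expansion of $\Gamma$ has no even powers. Then choose $C$ so that this half of $\rho_1$ has mass $1/2$.

Now \eqref{char} describes an ordinary free convolution with a drift. By \cite{Bia}, its support at time $t$ is an interval $[a(t),b(t)]$, with $b(t)$ as in Lemma \ref{flow}. For $t\le t_*$ we have $a(t)=0$. For $t>t_*$ we have $a(t)=z+t\Gamma(z)$, where $z<0$ solves $1+t\Gamma'(z)=0$. Then $\dot a=\Gamma(z)>0$, and $\ddot a=-1/(t^3\Gamma''(z))$ is positive and bounded.

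On the support, let $\Theta$ be the primitive of $\re(f\,du-\frac12f^2dt)$ that vanishes on the segment $u=0$, $t\le t_*$. For $u>b(t)$ use \eqref{extension}. For $0\le u<a(t)$ put
\[
\Theta=\max\big(0,\ \Theta(t,a(t))+\dot a\,(u-a)\big).
\]
The second entry satisfies $\Theta_t+\frac12\Theta_u^2=\ddot a\,(u-a)\le0$. At $u=0$ it equals $\frac12\int_{t_*}^t\dot a^2-\dot a\,a\le0$. So the even extension is a calibrated flow. At a time $T>t_*$ it reaches a density $\rho_0$ on two symmetric intervals, with square root edges.

We reverse this flow in time and use it as the link from $\rho_0$ to $\rho_1$. The chain now begins at the index $0$, and \eqref{kick} defines an even potential $U_0$ that is analytic near $\supp\rho_0$. We have $f_1^-(u)=-\Gamma(u+i0)$, and the expansion of this function is $u$ times a real series in $(e^{-i\pi}u)^\nu$. So \eqref{indC} holds with $\vartheta_1=\pi-2\pi/d$. The induction stops at $k=(d-1)/2$, and the chain has $(d+1)/2$ matrices.

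\emph{Extending the potentials.} So far $U_k$ is defined on $\supp\rho_k$, where $\Xi_k$ is constant. Extend it to a smooth even function on $\R$. At a small distance $v$ outside the support, this extension contributes $O(v^2)$ to the change of $\Xi_k$.

For the two end matrices, the logarithmic potential contributes $cv^{3/2}$ with $c>0$. For every other matrix, the outgoing flow contributes $\psi(v)=C_0v^2$ by \eqref{extension}. If $C_0$ is large, $\Xi_k$ therefore increases as we leave the support.

Finally, add to $U_k$ a smooth even function that vanishes near $\supp\rho_k$. Choose it so that $\Xi_k$ is minimal on $\supp\rho_k$ and $U_k(u)=u^4$ for large $|u|$. Lemma \ref{criterion} then applies with $J_k=\R$. Numbering the $\lceil d/2\rceil$ matrices in the reverse order proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BAG} G.~Ben Arous and A.~Guionnet, \emph{Large deviations for Wigner's law and Voiculescu's non-commutative entropy}, Probab. Theory Related Fields \textbf{108} (1997), 517--542.

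\bibitem{Bia} P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem{BDK} P.~Bleher, S.~Delvaux and A.~B.~J.~Kuijlaars, \emph{Random matrix model with external source and a constrained vector equilibrium problem}, Comm. Pure Appl. Math. \textbf{64} (2011), 116--160.

\bibitem{BH} E.~Br\'ezin and S.~Hikami, \emph{Universal singularity at the closure of a gap in a random matrix theory}, Phys. Rev. E \textbf{57} (1998), 4140--4149.

\bibitem{CKLW} T.~Claeys, A.~B.~J.~Kuijlaars, K.~Liechty and D.~Wang, \emph{Propagation of singular behavior for Gaussian perturbations of random matrices}, Comm. Math. Phys. \textbf{362} (2018), 1--54.

\bibitem{DKK} J.-M.~Daul, V.~A.~Kazakov and I.~K.~Kostov, \emph{Rational theories of 2D gravity from the two-matrix model}, Nuclear Phys. B \textbf{409} (1993), 311--338.

\bibitem{DKMcL} P.~Deift, T.~Kriecherbauer and K.~T.-R.~McLaughlin, \emph{New results on the equilibrium measure for logarithmic potentials in the presence of an external field}, J. Approx. Theory \textbf{95} (1998), 388--475.

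\bibitem{Dou} M.~R.~Douglas, \emph{Strings in less than one dimension and the generalized KdV hierarchies}, Phys. Lett. B \textbf{238} (1990), 176--180.

\bibitem{Dui} M.~Duits, \emph{Painlev\'e kernels in Hermitian matrix models}, Constr. Approx. \textbf{39} (2014), 173--196.

\bibitem{DG} M.~Duits and D.~Geudens, \emph{A critical phenomenon in the two-matrix model in the quartic/quadratic case}, Duke Math. J. \textbf{162} (2013), 1383--1462.

\bibitem{DHL} M.~Duits, N.~Hayford and S.-Y.~Lee, \emph{The Ising model coupled to 2D gravity: critical partition function}, arXiv:2606.27125.

\bibitem{DKM} M.~Duits, A.~B.~J.~Kuijlaars and M.~Y.~Mo, \emph{The Hermitian two matrix model with an even quartic potential}, Mem. Amer. Math. Soc. \textbf{217} (2012), no.~1022.

\bibitem{Eyn} B.~Eynard, \emph{Master loop equations, free energy and correlations for the chain of matrices}, J. High Energy Phys. (2003), no.~11, 018.

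\bibitem{Gui} A.~Guionnet, \emph{First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models}, Comm. Math. Phys. \textbf{244} (2004), 527--569.

\bibitem{GMS} A.~Guionnet and \'E.~Maurel-Segala, \emph{Matrix models at low temperature}, arXiv:2210.05239.

\bibitem{GZ} A.~Guionnet and O.~Zeitouni, \emph{Large deviations asymptotics for spherical integrals}, J. Funct. Anal. \textbf{188} (2002), 461--515; addendum, \textbf{216} (2004), 230--241.

\bibitem{KO} R.~Kenyon and A.~Okounkov, \emph{Limit shapes and the complex Burgers equation}, Acta Math. \textbf{199} (2007), 263--302.

\bibitem{Kos} I.~K.~Kostov, \emph{Strings with discrete target space}, Nuclear Phys. B \textbf{376} (1992), 539--598.

\bibitem{KS} I.~K.~Kostov and M.~Staudacher, \emph{Multicritical phases of the $O(n)$ model on a random lattice}, Nuclear Phys. B \textbf{384} (1992), 459--483.

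\bibitem{MFS} A.~Mart\'inez-Finkelshtein and G.~L.~F.~Silva, \emph{Spectral curves, variational problems and the Hermitian matrix model with external source}, Comm. Math. Phys. \textbf{383} (2021), 2163--2242.

\bibitem{Mat} A.~Matytsin, \emph{On the large-$N$ limit of the Itzykson--Zuber integral}, Nuclear Phys. B \textbf{411} (1994), 805--820.

\end{thebibliography}

\end{document}
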